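\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Parity and flavor breaking for Wilson fermions]{Spontaneous parity and flavor symmetry breaking in lattice QCD with Wilson fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent
{\bf Abstract:}
We consider four-dimensional $\SU(N)$ lattice gauge theory with Wilson fermions. Aoki conjectured in 1984 that this theory has a phase with a pseudoscalar condensate. For the standard Wilson action, any odd number of flavors and any hopping parameter $\kappa>1/4$, we prove that parity is spontaneously broken when $N$ is large and the 't~Hooft coupling exceeds a constant independent of $N$. For an even number of flavors, we prove the breaking of parity and of the continuous flavor symmetry when the Wilson parameter is slightly smaller than one. The proofs rest on the reflection positivity of the fermion hopping term, which yields both a chessboard estimate and an infrared bound.
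\bigskip

\section{Introduction}

Wilson's lattice fermions \cite{Wilson} avoid the doubling problem at the price of chiral symmetry. A massless pion in his formulation of quantum chromodynamics (QCD) therefore cannot be a Nambu--Goldstone boson of that symmetry. Aoki \cite{Aoki1,Aoki2} proposed another mechanism. He conjectured that the pseudoscalar density condenses beyond a critical value of the hopping parameter $\kappa$. For one flavor the condensate breaks parity. For two flavors it also breaks the flavor symmetry, and the charged pions are the resulting massless modes. This region of the phase diagram is called the Aoki phase.

The conjecture came from a saddle-point calculation at infinite gauge coupling and infinitely many colors, based on the effective action of Kawamoto and Smit \cite{KS}. It is supported by chiral effective theory \cite{ShSi} and by simulations at strong coupling \cite{IKMSS}. To our knowledge, the existence of the phase has not been proved for any finite number of colors, even at infinite coupling.

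Let us recall what is known rigorously. Osterwalder and Seiler \cite{OS} established reflection positivity for lattice gauge theories with fermions. Convergent expansions describe the symmetric phase at strong coupling and small $\kappa$ \cite{Seiler,FK}. Proofs of fermion condensation concern other models. Salmhofer and Seiler \cite{SS} treated staggered fermions at infinite gauge coupling, where the hopping term can be integrated out. Goto and Koma \cite{GK} kept the hopping term in a staggered Nambu--Jona-Lasinio Hamiltonian. Building on \cite{JP,Koma}, they wrote the hopping across a plane as a sum of products of fermion fields with their mirror images, and obtained Gaussian domination and long-range order. Fabbri and Goller \cite{FG} recently proved long-range order in lattice Gross--Neveu models by chessboard estimates for an auxiliary boson field.

In this paper, we prove the existence of the Aoki phase for the gauge group $\SU(N)$ with large finite $N$. The result covers every $\kappa>1/4$, which is the range predicted in \cite{Aoki1}, and an interval of finite 't~Hooft couplings which does not shrink with $N$. For one flavor we also recover Aoki's formula for the size of the order.

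We start from the idea of \cite{GK} that the hopping term can be retained in a reflection positive form. In our setting, this form attaches a Hilbert space to each bond and a seminorm to the fermion integral at each site. Three further steps are needed.
\begin{enumerate}
\item The seminorm is invariant under unitary operators on a bond. This gives Gaussian domination although the model has no four-fermion interaction.
\item A recursion for one-link integrals shows that the bonds are nearly color singlets.
\item For large $N$, the seminorm is then governed by a finite-dimensional variational problem. We find all of its global maximizers, with baryonic states included. They are exactly Aoki's saddle points.
\end{enumerate}

We should state the limits of the result. We do not reach $N=3$ or weak coupling, and we do not determine the order of the transition. For an even number of flavors, the Wilson parameter $r$ may approach the standard value $1$ as $N$ grows, but the case $r=1$ itself remains open. For an odd number of flavors we work at $r=1$.

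Sec.~\ref{Model} contains the model and the theorems. Reflection positivity and Gaussian domination are the subject of Sec.~\ref{RP}, and the large-$N$ estimates that of Sec.~\ref{LargeN}. Long-range order is proved in Secs.~\ref{Odd} and \ref{Even}, and is converted into a condensate in Sec.~\ref{SSB}. The variational problem is solved in Appendix~\ref{AppVar}, and the one-link integral is estimated in Appendix~\ref{AppLink}.

\section{Models and Results}
\label{Model}

Let $\Lambda:=[-L+1,L]^4\cap\mathbb Z^4$ with $L\ge2$, regarded as a torus. Each bond carries a matrix $U_{x,y}=U_{y,x}^\dagger\in\SU(N)$. The pure gauge theory is the probability measure
\[
d\nu(U)\propto\exp\Big[bN\sum_p\re\tr U_p\Big]\prod dU_{x,y},
\]
where $p$ runs over the plaquettes, $dU$ is the Haar measure, and $b=2/(g^2N)\ge0$ is the inverse 't~Hooft coupling.

Let $\gamma_1,\dots,\gamma_4$ be hermitian $4\times4$ Dirac matrices, and $\gamma_5:=\gamma_1\gamma_2\gamma_3\gamma_4$. The letter $e$ runs over the eight vectors $\pm e_\mu$. We put $\gamma_{\pm e_\mu}:=\pm\gamma_\mu$ and $P_e:=(1+\gamma_e)/2$. The Grassmann fields $\psi_x,\bar\psi_x$ have four spin, $N_f$ flavor and $N$ color components, and we write $n:=4N_f$. For a hermitian flavor matrix $\tau$, the pseudoscalar density and the order parameter are
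\[
\phi_x(\tau):=\frac1N\bar\psi_x\,i\gamma_5\tau\,\psi_x,\qquad
O^{(\Lambda)}(\tau):=\sum_{x\in\Lambda}\phi_x(\tau).
\]
The Wilson action with a symmetry breaking field $h$ is
\begin{equation}
\label{action}
\mathcal S(h):=M\sum_x\bar\psi_x\psi_x-\sum_{x,e}\bar\psi_{x+e}\frac{r+\gamma_e}{2}U_{x+e,x}\psi_x-hN\,O^{(\Lambda)}(\tau).
\end{equation}
Here $0<r\le1$, $M\ne0$ is real, and the hopping parameter is $\kappa=1/(2M)$. The fermions are anti-periodic in all four directions. We normalize the Grassmann integral by $\int e^{-\bar\psi A\psi}=\det A$, and set
\[
Z(h):=\int d\nu\int d\bar\psi\,d\psi\;e^{-\mathcal S(h)},\qquad
\langle\cdots\rangle_h:=\frac1{Z(h)}\int d\nu\int d\bar\psi\,d\psi\;(\cdots)\,e^{-\mathcal S(h)}.
\]
We will see in Sec.~\ref{RP} that $Z(h)>0$ for real $h$.

Let $H$ be $\gamma_5$ times the one-flavor Dirac matrix in (\ref{action}) at $h=0$. It is hermitian, and
\begin{equation}
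\label{det}
Z(h)=\int d\nu\prod_{f=1}^{N_f}\det(H-ih\tau_f),
\end{equation}
where $\tau_f$ are the eigenvalues of $\tau$. The same formula with a site-dependent $h$ shows that $\langle\phi_x\phi_y\rangle_0$ is real.

At $h=0$, the model is invariant under flavor rotations and under parity. The latter reverses three coordinates and sends $\psi\to\gamma_4\psi$, $\bar\psi\to\bar\psi\gamma_4$. It changes the sign of $O^{(\Lambda)}$. Hence $Z(h)=Z(-h)$ and $\langle\phi_x\rangle_0=0$. The spontaneous condensate is
\[
m_s:=\liminf_{h\searrow0}\liminf_{L\to\infty}\langle\phi_x(\tau)\rangle_h.
\]
For one flavor, $r=1$, $b=0$ and $N=\infty$, Aoki's calculation predicts the value
\begin{equation}
\label{mstar}
m_*:=\frac{8\sqrt{3(4-M^2)}}{16-M^2}\quad\text{for }|M|<2,\qquad m_*:=0\quad\text{for }|M|\ge2.
\end{equation}

Our first theorem concerns the standard Wilson action.

\begin{theorem}
\label{thm.odd}
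Let $r=1$, let $N_f$ be odd, and take $\tau=1$. For any $M\ne0$ and $\varepsilon>0$, there exist $N_0$ and $b_0>0$ such that
\[
m_*^2-\varepsilon\le\langle\phi_x\phi_y\rangle_0\le N_f^2m_*^2+\varepsilon
\]
for all $N\ge N_0$, $0\le b\le b_0$, $L\ge2$ and $x\ne y$.
\end{theorem}

The second theorem concerns the flavor non-singlet condensate.

\begin{theorem}
\label{thm.even}
Let $N_f$ be even, and let $\tau^2=1$ and $\tr\tau=0$. For any $0<|M|<2$ and $\varepsilon>0$, there exist $b_0>0$, $r_0<1$ and $K$ such that
\[
|\Lambda|^{-2}\big\langle[O^{(\Lambda)}(\tau)]^2\big\rangle_0\ge m_*^2-\varepsilon
\]
whenever $r_0\le r\le1-K/\sqrt N$, $0\le b\le b_0$ and $L\ge2$.
\end{theorem}

The usual passage from long-range order to symmetry breaking \cite{Griffiths,KT} requires a positive measure or a Hamiltonian. We prove the following substitute.

\begin{proposition}
\label{prop.ssb}
For all values of the parameters, $m_s\ge0$ and
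\[
m_s^2\ge\liminf_{L\to\infty}|\Lambda|^{-2}\big\langle[O^{(\Lambda)}(\tau)]^2\big\rangle_0.
\]
\end{proposition}

Thus $m_s>0$ in both theorems if $0<|M|<2$, that is $|\kappa|>1/4$, and $\varepsilon<m_*^2$. For $N_f=2$ and the Pauli matrix $\tau=\tau^3$, flavor invariance gives the Ward identity
\[
\langle\phi_x(\tau^3)\rangle_h=hN\sum_y\langle\phi_x(\tau^1)\phi_y(\tau^1)\rangle_h.
\]
So the infinite-volume susceptibility of the charged pions diverges like $1/h$, as expected for Nambu--Goldstone modes.

\begin{remark}
The relation to the closest earlier methods is as follows.
\begin{enumerate}
\item In \cite{SS} and \cite{GK}, the infrared bound is produced by a nearest-neighbor interaction between the order parameter densities. In \cite{SS} this interaction results from the exact link integrals at $b=0$. We obtain the bound from the hopping term at any $b\ge0$.
\item At $r=1$, a bond couples only half of the spin components, and our infrared bound is lost. We then use the Peierls argument with chessboard estimates, due to Fr\"ohlich and Lieb \cite{FL}. It needs a discrete order, which is why $N_f$ is odd in Theorem~\ref{thm.odd}.
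\item The description of a color-singlet bond by coherent states is the idea behind Zirnbauer's color-flavor transformation \cite{Zirnbauer}. Coherent states were combined with chessboard estimates for large quantum spins by Biskup, Chayes and Starr \cite{BCS}.
\end{enumerate}
\end{remark}

Below, $C$ denotes constants which may depend on $M$, $N_f$ and the observables considered, but not on $N$, $L$, $b$ or $r$.

\section{Reflection Positivity and Gaussian Domination}
\label{RP}

We first separate the sites from the bonds. We call a pair $(x,e)$ a \emph{leg}, and give each leg its own Grassmann variables $\chi_{x,e},\bar\chi_{x,e}$, with the same components as $\psi_x,\bar\psi_x$. Let $\mathcal F_e$ be the algebra of one leg. It is a Hilbert space in which the monomials are orthonormal, and $\SU(N)$ acts unitarily on it. Let $\mathcal F$ be the algebra of the eight legs of a site. The bond $\{x,x+e\}$ has the kernel
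\[
\mathcal K_{x,e}:=\exp\big[\bar\chi_{x+e,-e}\gamma_eU_{x+e,x}\chi_{x,e}+\bar\chi_{x,e}\gamma_{-e}U_{x,x+e}\chi_{x+e,-e}\big],
\]
where the sign of the exponent is reversed for the bonds across the boundary.

Let $\mathcal V$ be the space of $\SU(N)$-invariant linear functionals on $\mathcal F$ which vanish on odd elements. For $S_x\in\mathcal V$, we define
\[
\mathcal Z(\{S_x\}):=\int d\nu\,\Big(\bigotimes_xS_x\Big)\Big(\prod_{\rm bonds}\mathcal K_{x,e}\Big).
\]
This expression is translation invariant, because the boundary signs can be moved by reversing the signs of all the variables in a layer.

Put $W_e:=[(1+r\gamma_e)/2]^{1/2}$, so that $W_e\gamma_eW_e=(r+\gamma_e)/2$. Then $Z(h)$ is the value of $\mathcal Z$ when every site carries the functional
\begin{equation}
\label{defT}
T_h(F):=\int d\bar\psi\,d\psi\;e^{-M\bar\psi\psi+hN\phi(\tau)}\,F\big|_{\chi_e=W_e\psi,\ \bar\chi_e=\bar\psi W_{-e}}.
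\end{equation}
We write $T:=T_0$.

Let $\rho$ be a reflection in a hyperplane which bisects bonds in the direction $\mu$. As in \cite{OS}, let $\vartheta=\vartheta_\mu$ be the anti-linear, order-reversing involution given by
\[
\vartheta\chi_{x,e}=(\bar\chi_{\rho x,\rho e}\gamma_\mu)^{\rm t},\qquad
\vartheta\bar\chi_{x,e}=(\gamma_\mu\chi_{\rho x,\rho e})^{\rm t}.
\]
It acts on $\psi,\bar\psi$ by the same formulas, and on functions of $U$ by reflection and complex conjugation. For two legs $i,j$ and a matrix $\Gamma$, we have
\begin{equation}
\label{bilinear}
\vartheta(\bar\chi_i\Gamma\chi_j)=\bar\chi_{\rho j}\gamma_\mu\Gamma^\dagger\gamma_\mu\chi_{\rho i},\qquad\gamma_\mu\gamma_e\gamma_\mu=\gamma_{-\rho e}.
\end{equation}
Hence $\vartheta$ maps each bond kernel to that of the mirror bond, commutes with the substitution in (\ref{defT}), and preserves $\bar\psi\psi$ and $\phi(\tau)$.

On $\mathcal V$ we put $(\theta_\mu S)(F):=\overline{S(\vartheta_\mu F)}$. Different $\vartheta_\mu$ anti-commute on the generators, so the $\theta_\mu$ commute. Moreover $\theta_\mu T_h=T_h$ for real $h$, because the top monomial is a real multiple of a power of $\bar\psi\psi$. We define
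\[
\tn S:=\mathcal Z(\{\theta^xS\})^{1/|\Lambda|},\qquad\theta^x:=\prod_\mu\theta_\mu^{x^{(\mu)}}.
\]
In particular, $Z(h)=\tn{T_h}^{|\Lambda|}$ for real $h$.

\begin{lemma}[Reflection positivity]
\label{lem.RP}
Let $\mathbf S,\mathbf S'$ be assignments of elements of $\mathcal V$ to the sites of one half of the torus. Then $\mathcal Z(\mathbf S,\theta_\mu\mathbf S')$, with the second assignment placed on the mirror half, extends to a positive semi-definite sesquilinear form. Consequently $\tn\cdot$ is a seminorm, and
\begin{equation}
\label{chess}
|\mathcal Z(\{S_x\})|\le\prod_x\tn{S_x}.
\end{equation}
\end{lemma}

\begin{proof}
We may take the half to be $\Lambda_-:=\{x^{(\mu)}\le0\}$. By gauge invariance, we can set $U=1$ on all the bonds leaving $\Lambda_-$. For $U=1$ and $e=\pm e_\mu$, the exponent of $\mathcal K_{x,e}$ without the boundary sign is $\mp\sum_\zeta\zeta\,\vartheta\zeta$, where $\zeta$ runs over the generators of the leg $(x,e)$. Thus
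\begin{equation}
\label{kernel}
\mathcal K_{x,e}=\sum_I\sigma^{|I|}\zeta^I\,\vartheta(\zeta^I),\qquad\sigma\in\{\pm1\},
\end{equation}
where the sum is over the monomials. Owing to the anti-periodic condition, $\sigma=-1$ for every bond leaving $\Lambda_-$. Only terms of even total degree in $\Lambda_-$ contribute, so these signs cancel.

A plaquette cut by the reflection has the weight $\exp[bN\re\tr U_\ell U_{\rho\ell}^\dagger]$ with a bond $\ell$ in $\Lambda_-$. Since $b\ge0$, this is a sum of terms $f\,\vartheta f$. The other factors occur in mirror pairs. Therefore $\mathcal Z(\mathbf S,\theta_\mu\mathbf S')=\sum_j\Phi_j(\mathbf S)\overline{\Phi_j(\mathbf S')}$ with multilinear $\Phi_j$.

The abstract chessboard theorem \cite[Sec.~4]{FILS} states that a translation invariant multilinear functional which satisfies the Schwarz inequality for all these reflections obeys (\ref{chess}). The triangle inequality follows by expanding $\mathcal Z(\{\theta^x(S+S')\})$ and applying (\ref{chess}).
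\end{proof}

By a \emph{leg operator} we mean an operator $A$ on $\mathcal F_e$ which preserves the Grassmann parity and commutes with $\SU(N)$. We write $SA$ for $S\circ A$. Let $\vartheta$ be the reflection which bisects the bond. By (\ref{kernel}) and gauge invariance,
\begin{equation}
\label{move}
(A\otimes1)\,\mathcal K_{x,e}=(1\otimes\vartheta A^*\vartheta)\,\mathcal K_{x,e}
\end{equation}
for every $U$. So a leg operator can be moved to the other end of its bond.

\begin{lemma}
\label{lem.norm}
Let $S\in\mathcal V$, and let $\|S\|_2$ be its norm as a functional on the Hilbert space $\mathcal F$.
\begin{enumerate}
\item[(i)] $\tn{SA}\le\|A\|\,\tn S$ for every leg operator $A$.
\item[(ii)] $\tn S\ge|S(\prod_ev_e)|$ for all even, $\SU(N)$-invariant unit vectors $v_e\in\mathcal F_e$.
\item[(iii)] $\tn S\le\|S\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $\mathcal Z(\{\theta^x(SA)\})$, the operators at the two ends of any bond are mirror images of each other. If $A$ is unitary, they cancel by (\ref{move}), and $\tn{SA}=\tn S$. The leg operators form a finite-dimensional $C^*$-algebra, in which every contraction is the average of two unitaries.

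(ii) Let $S'(F):=(\prod_ev_e,F)$. By (\ref{kernel}), pairing the far end of a bond with $\vartheta v_e$ leaves $v_e$ at the near end, whatever $U$ is. Hence $\tn{S'}=1$. If we replace the functional at the origin in $\{\theta^xS'\}$ by $S$, then $\mathcal Z$ equals $S(\prod_ev_e)$. Now use (\ref{chess}).

(iii) For fixed $U$, each kernel has the form $\sum_If_If_I'$ with orthonormal bases of definite parity at the two ends. We take absolute values and apply the Schwarz inequality to the index of each bond in turn. Since each index occurs at exactly two sites, the result is $\prod_x\|\theta^xS\|_2$.
\end{proof}

Taking $v_e=1$ in (ii), we obtain $Z(h)>0$ for real $h$. For operators $A_x$ at distinct sites, we write $\langle\prod_xA_x\rangle_h$ for the value of $\mathcal Z/Z(h)$ with $T_h$ replaced by $T_hA_x$ at those sites. By (\ref{chess}),
\begin{equation}
\label{chess2}
\Big|\Big\langle\prod_xA_x\Big\rangle_h\Big|\le\prod_x\frac{\tn{T_hA_x}}{\tn{T_h}}.
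\end{equation}

Let $B_e=B_e(\tau)$ be the leg operator of multiplication by $N^{-1}\bar\chi_e\,i\gamma_5P_e\tau\,\chi_e$. It is the average over the colors of a bounded one-color operator. Hence $\|B_e\|\le C$ and $\|[B_e,B_e^*]\|\le C/N$. By (\ref{bilinear}), $\vartheta B_e\vartheta=B_{\rho e}$. Inside the integral (\ref{defT}),
\begin{equation}
\label{phiB}
\phi(\tau)=\frac2{1+r}\,(B_e+B_{-e})\quad\text{for every }e.
\end{equation}

\begin{proposition}[Gaussian domination]
\label{prop.GD}
For $r<1$, any $\mu$ and any real numbers $w_x$,
\begin{equation}
\label{GD}
\Big|\Big\langle\exp\Big[N\sum_xw_x(\phi_x-\phi_{x+e_\mu})\Big]\Big\rangle_0\Big|\le\exp\Big[\frac{CN}{(1-r)^2}\sum_xw_x^2\Big].
\end{equation}
For $r\le1$ and real $h,k$,
\begin{equation}
\label{GD2}
|Z(h+ik)|\le Z(h)\exp\big[CN|\Lambda|k^2\big].
\end{equation}
\end{proposition}

\begin{proof}
Any matrix $a$ satisfies $\|e^ae^{-a^*}\|\le e^{C\|a\|^2}$. This is clear for $\|a\|\ge1$. For $\|a\|\le1$, the product differs from the unitary $e^{a-a^*}$ by $O(\|a\|^2)$.

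Put $e=e_\mu$ and $q_x:=\bar\chi_{x,e}\Gamma_x\chi_{x,e}$, where $\Gamma_x$ acts on spin and flavor. By (\ref{move}), multiplying $\mathcal K_{x,e}$ by $\exp(q_x-\vartheta q_x)$ is the same as applying the leg operator $e^{q_x}e^{-q_x^*}$ at $(x,e)$. This operator is a tensor product over the $N$ colors. Thus (\ref{chess2}) and Lemma~\ref{lem.norm}(i) give
\[
\Big|\Big\langle\exp\sum_x(q_x-\vartheta q_x)\Big\rangle_h\Big|\le\exp\Big[CN\sum_x\|\Gamma_x\|^2\Big].
\]
For (\ref{GD}), take $\Gamma_x=w_x\,i\gamma_5\tau W_e^{-2}$, and note that $\|W_e^{-2}\|=2/(1-r)$. Since $W_{-e}\gamma_5=\gamma_5W_e$, the substitution in (\ref{defT}) turns $q_x$ into $Nw_x\phi_x$ and $\vartheta q_x$ into $Nw_x\phi_{x+e}$. For (\ref{GD2}), take $q_x=2ikNB_e/(1+r)$ and use (\ref{phiB}).
\end{proof}

\section{Concentration for a large number of colors}
\label{LargeN}

We say that a statement holds \emph{in the large-$N$ regime} if there are $N_0$, $b_0>0$ and $r_0<1$ such that it holds for all $N\ge N_0$, $0\le b\le b_0$, $r_0\le r\le1$ and $L\ge2$.

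Put $d:=2n$. Take the top monomial in $\bar\chi_e$ as a vacuum, and take multiplication by $\chi_e$ and differentiation by $\bar\chi_e$ as creation operators. This identifies $\mathcal F_e$ with the fermion Fock space over $\mathbb C^d\otimes\mathbb C^N$, where $\SU(N)$ acts on the second factor. A \emph{Slater vector} is the unit vector obtained by filling a subspace of the one-particle space.

Let $t$ be the functional (\ref{defT}) for a single color at $h=0$, so that $T=t^{\otimes N}$. For a family $\omega=(\omega_e)$ of eight one-color Slater vectors, we write $t(\omega):=t(\prod_e\omega_e)$. Put
\begin{equation}
\label{zc}
z_*^2:=\max\Big\{\frac{4-M^2}{12},0\Big\},\quad c:=(M^2+16z_*^2)^{-1/2},\quad t_*:=c^{-n}(1+z_*^2)^{-2n},
\end{equation}
with $z_*\ge0$. Then $m_*=4z_*/(1+z_*^2)$. The following is proved in Appendix~\ref{AppVar}.

\begin{proposition}
\label{prop.var}
For $r=1$, the maximum of $|t(\omega)|$ is $t_*$. Up to phases, the maximizers are
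\[
\omega_e^\Sigma=(1+z_*^2)^{-n/4}\exp\big[z_*\bar\chi_e\,i\gamma_5P_e\Sigma\,\chi_e\big],
\]
where $\Sigma$ is a flavor matrix, the same for all $e$, with $\Sigma=\Sigma^\dagger$ and $\Sigma^2=1$.
\end{proposition}

Let $V_\lambda$ be the irreducible representation of $\SU(N)$ with highest weight $\lambda_1\ge\dots\ge\lambda_N$, and put $q(\lambda):=\sum_{a<a'}(\lambda_a-\lambda_{a'})$. Conjugate representations have the same $q$. The next lemma is proved in Appendix~\ref{AppLink}.

\begin{lemma}
\label{lem.link}
Let $\mathbb E_A$ be the expectation on $\SU(N)$ with density proportional to $\exp[bN\re\tr AU]$, where $\|A\|\le6$. If $N\ge d$, $\lambda_1-\lambda_N\le d$, $q(\lambda)>\eta N^2$ and $24db\le\eta$ for some $\eta>0$, then
\[
\|\mathbb E_AV_\lambda(U)\|\le\Big[2^de^{6\pi b}(24db/\eta)^{\eta/2}\Big]^N.
\]
\end{lemma}

An \emph{observable} on the leg $e$ is a self-adjoint polynomial $R$ in operators $B_e(\tau)$ and $B_e(\tau)^*$, with coefficients independent of $N$. Its \emph{symbol} $\hat R(\omega_e)$ is obtained by replacing each of these color averages by the expectation of the corresponding one-color operator in $\omega_e$. For
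\[
X_e(\tau):=B_e+B_e^*,\qquad Y_e(\tau):=i(B_e-B_e^*),
\]
a computation in a basis which diagonalizes $\Sigma$ gives
\begin{equation}
\label{symbols}
\hat X_e(\omega_e^\Sigma)=m_*\tr(\tau\Sigma),\qquad\hat Y_e(\omega_e^\Sigma)=0.
\end{equation}

\begin{proposition}
\label{prop.conc}
For each $e$, let $R_e$ be an observable on the leg $e$, let $I_e\subset\mathbb R$ be closed, and let $Q_e$ be the spectral projection of $R_e$ for $I_e$. Suppose that no $\Sigma$ satisfies $\hat R_e(\omega_e^\Sigma)\in I_e$ for all $e$. Then there is $\alpha>0$ such that, in the large-$N$ regime,
\[
\tn{T\textstyle\prod_eQ_e}\le e^{-\alpha N}\tn T.
\]
\end{proposition}

\begin{proof}
We use a small parameter $\eta>0$. Here $o(1)$ denotes quantities which are arbitrarily small when $\eta$ and $1-r$ are small and $N$ is large, uniformly in $b$ and $L$. The vectors $(\omega_e^\Sigma)^{\otimes N}$ are even and invariant, and $t$ is continuous in $r$. So Lemma~\ref{lem.norm}(ii) gives
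\begin{equation}
\label{lower}
\tn T\ge t_*^Ne^{-o(1)N}.
\end{equation}

By skew Howe duality \cite{Howe}, $\mathcal F_e=\bigoplus_\lambda V_\lambda\otimes V'_\lambda$, where $d\ge\lambda_1\ge\dots\ge\lambda_N\ge0$ and $V_\lambda'$ is the irreducible representation of ${\rm U}(d)$ with the transposed diagram. The summand $\lambda$ contains the Slater vector of $\bigoplus_a\mathbb C^{\lambda_a}\otimes f_a$, where $\{f_a\}$ is the color basis. Let $\Pi_e$ be the projection onto the summands with $q(\lambda)\le\eta N^2$. It commutes with $Q_e$. By Lemma~\ref{lem.norm}(i) and (iii),
\begin{equation}
\label{split}
\tn{T\textstyle\prod_eQ_e}\le\big\|T\textstyle\prod_e\Pi_eQ_e\big\|_2+\sum_e\tn{T(1-\Pi_e)}.
\end{equation}

\emph{The first term.} If $\ell_1,\dots,\ell_d$ are the column lengths of $\lambda$, then $q(\lambda)=\sum_j\ell_j(N-\ell_j)$. On the range of $\Pi_e$, every $\ell_j$ is therefore within $2\eta N$ of $0$ or of $N$. This has two consequences. First, all but $5\eta N$ rows of $\lambda$ have the same length. Second, the rank of $\Pi_e$ is $e^{o(1)N}$, because $\dim V_\lambda\le\prod_j\binom N{\ell_j}$, while $\dim V'_\lambda$ and the number of diagrams are polynomially bounded in $N$.

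By Schur's lemma, $\Pi_e=\int|v\rangle\langle v|\,dm(v)$, where $v$ runs over the $\SU(N)\times{\rm U}(d)$ orbits of the above Slater vectors, and the total mass of $m$ is the rank. Hence
\begin{equation}
\label{sup}
\big\|T\textstyle\prod_e\Pi_eQ_e\big\|_2\le e^{o(1)N}\sup_v\Big\{\big|T(\textstyle\prod_ev_e)\big|\,\prod_e\|Q_ev_e\|\Big\}.
\end{equation}
Each $v_e$ fills a subspace $(E_e\otimes G_e)\oplus E_e'$, where $G_e\subset\mathbb C^N$ has codimension at most $5\eta N$ and $E_e'\subset\mathbb C^d\otimes G_e^\perp$. We choose a color basis whose first $N':=\lceil(1-40\eta)N\rceil$ vectors lie in $\bigcap_eG_e$. Then $v_e=\omega_e^{\otimes N'}\otimes v_e'$, where $\omega_e$ is the Slater vector of $E_e$. Thus
\[
\big|T(\textstyle\prod_ev_e)\big|\le|t(\omega)|^{N'}\|t\|_2^{N-N'}.
\]

By Proposition~\ref{prop.var} and compactness, there is $\delta>0$, independent of $\eta$, with the following property for $r$ near $1$. Every $\omega$ satisfies either $|t(\omega)|\le e^{-\delta}t_*$, or $\operatorname{dist}(\hat R_e(\omega_e),I_e)\ge\delta$ for some $e$. In the second case we still have $|t(\omega)|\le e^{o(1)}t_*$, and we estimate $\|Q_ev_e\|$.

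Let $\mathcal N$ count those of the first $N'$ colors whose state is orthogonal to $\omega_e$. The average over the colors of a one-color operator changes $\mathcal N$ by at most one. On the subspace $\{\mathcal N\le j\}$, it differs from its symbol by at most $C(\sqrt{(j+1)/N}+\eta)$. Indeed, the parts which raise or lower $\mathcal N$ have norm $O(\sqrt{(j+1)/N})$ there, the remaining part on these colors is $O(j/N)$, and the other colors contribute $O(\eta)$. Consequently
\[
\big\|[R_e-\hat R_e(\omega_e)]^jv_e\big\|\le\big[C(\sqrt{j/N}+\eta)\big]^j\qquad(1\le j\le N).
\]
Take $j=\lceil3\alpha N\rceil$, with $\alpha\le\delta/3$ and $\eta$ so small that the last bracket is at most $\delta/3$. Then $\|Q_ev_e\|\le3^{-j}\le e^{-3\alpha N}$.

In both cases, the right-hand side of (\ref{sup}) is at most $t_*^Ne^{-3\alpha N+o(1)N}$. We now fix $\eta$, $r_0$ and $N_0$ so that, by (\ref{lower}), this is at most $e^{-2\alpha N}\tn T$.

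\emph{The other terms.} In the integral defining $\tn{T(1-\Pi_e)}$, the projection sits on all the bonds crossing every second hyperplane normal to $e$. Select those whose three transverse coordinates are even. There are $|\Lambda|/16$ of them, and no two lie on a common plaquette. Given all the other links, they are independent and have laws as in Lemma~\ref{lem.link}, with $A$ a sum of six unitary matrices.

After these links are integrated out, each selected kernel has the form $\sum_Is_If_If_I'$ with orthonormal bases, where $|s_I|$ is at most the bound in that lemma. The proof of Lemma~\ref{lem.norm}(iii) now gives
\[
\tn{T(1-\Pi_e)}\le\|t\|_2^N\Big[2^de^{6\pi b}(24db/\eta)^{\eta/2}\Big]^{N/16}.
\]
The bracket does not depend on $N$, and tends to zero with $b$. So this is also at most $e^{-2\alpha N}\tn T$ when $b_0$ is small. Inserting the two bounds into (\ref{split}) completes the proof.
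\end{proof}

\begin{lemma}
\label{lem.close}
Let $R,R'$ be observables on two different legs, possibly constants, whose symbols agree at $\omega^\Sigma$ for every $\Sigma$. For any $\delta>0$, we have $\tn{T(R-R')}\le C\delta\tn T$ in the large-$N$ regime, with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
Fix $f_0\in C_c^\infty(\mathbb R)$ with $f_0(u)=u$ on $[-2,2]$, and put $f(u):=\delta f_0(u/\delta)$. The Fourier transform of $f$ has $L^1$ norm $C\delta$, and $e^{is(R-R')}$ is a product of unitary leg operators. Hence $\tn{Sf(R-R')}\le C\delta\tn S$ for all $S\in\mathcal V$.

Let $Q_j$ and $Q_j'$ be the spectral projections of $R$ and $R'$ for $[j\delta,(j+1)\delta)$. Then
\[
R-R'-f(R-R')=\sum_{|j-j'|\ge2}Q_jQ_{j'}'\,[R-R'-f(R-R')].
\]
The number of non-zero terms is bounded independently of $N$. Each of them, composed with $T$, is exponentially small relative to $\tn T$ by Proposition~\ref{prop.conc} and Lemma~\ref{lem.norm}(i).
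\end{proof}

We have $2B_e=X_e-iY_e$. Therefore (\ref{symbols}) and Lemma~\ref{lem.close} show that, for any $\delta>0$,
\begin{equation}
\label{replace}
\tn{T(B_e+B_{-e}-X_e)}\le\delta\tn T
\end{equation}
in the large-$N$ regime.

\section{Long-range order for an odd number of flavors}
\label{Odd}

We prove Theorem~\ref{thm.odd}. Here $r=1$ and $\tau=1$. We fix a small $\delta>0$ and work in the large-$N$ regime. If $|M|\ge2$, then all the symbols in (\ref{symbols}) vanish, and the theorem follows from (\ref{chess2}), (\ref{phiB}) and Lemma~\ref{lem.close}. So let $|M|<2$ and $\delta<m_*/2$.

Since $N_f$ is odd, $s=\tr\Sigma$ is an odd integer with $|s|\le N_f$. Let $Q_{e,s}$ be the spectral projection of $X_e$ for $(m_*s-\delta,m_*s+\delta)$, and put $Q_{e,*}:=1-\sum_sQ_{e,s}$. We call $s$ and $*$ the labels. By Proposition~\ref{prop.conc},
\begin{equation}
\label{bad}
\tn{TQ_{e,*}}\le e^{-\alpha N}\tn T,\qquad\tn{TQ_{e,s}Q_{e',s'}}\le e^{-\alpha N}\tn T\quad(s\ne s').
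\end{equation}

The fermion determinant need not be positive, so the labels of all the bonds need not have a joint probability law. Those of a single hyperplane do. Fix $e=\pm e_\mu$ and a layer $\{x^{(\mu)}={\rm const}\}$, and choose a spectral projection $E_x$ of $X_{x,e}$ for each $x$ in the layer. By (\ref{move}), inserting $E_x$ is the same as inserting both $E_x$ and its mirror image. Hence $\langle\prod_xE_x\rangle_0\ge0$ by Lemma~\ref{lem.RP}. The $X_{x,e}$ in the layer are thus bounded random variables, and we denote their law and expectation by $\mathbb P$ and $\mathbb E$. By (\ref{chess2}) and (\ref{bad}),
\begin{equation}
\label{second}
m_*^2-C\delta\le\mathbb EX_{x,e}^2\le N_f^2m_*^2+C\delta.
\end{equation}

Call a bond $\{x,y\}$ inside the layer \emph{broken} unless the legs $(x,e)$ and $(y,e)$ have the same label $s\ne*$. Consider $k$ bonds inside the layer with no common end points. On each of them we insert the sum of the projections over all labels, placing each projection at both ends by (\ref{move}). If the bond is broken, then in every term one of its two sites carries a functional covered by (\ref{bad}). Hence (\ref{chess2}) gives
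\[
\mathbb P(\text{the $k$ bonds are broken})\le p_N^k,\qquad p_N:=(N_f+2)^3e^{-\alpha N}.
\]

Let $x,y$ be distinct sites of a two-dimensional coordinate torus inside the layer. If they do not have a common label $s\ne*$, there is a self-avoiding dual circuit of broken bonds which surrounds $x$, surrounds $y$, or winds around the torus. A winding circuit has length at least $2L$, so there are at most $Ck^23^k$ such circuits of length $k$. Each contains at least $k/7$ bonds with no common end points. The probability of this event is therefore at most $C\sum_{k\ge4}k^23^kp_N^{k/7}$, which tends to zero as $N\to\infty$, uniformly in $L$. Any two sites of the layer are joined by two such steps. Thus
\begin{equation}
\label{diff}
\mathbb E(X_{x,e}-X_{y,e})^2\le C\delta^2
\end{equation}
for all $x,y$ in the layer.

Suppose that $x\ne y$ have a coordinate in common. By (\ref{chess2}), (\ref{phiB}), (\ref{replace}) and (\ref{diff}),
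\begin{equation}
\label{layer}
\langle\phi_x\phi_y\rangle_0=\mathbb E[X_{x,e}X_{y,e}]+O(\delta)=\mathbb EX_{x,e}^2+O(\delta).
\end{equation}

If they have no coordinate in common, put $x':=(x^{(1)},y^{(2)},y^{(3)},y^{(4)})$. We can choose $e=\pm e_1$ so that the reflection bisecting $\{x,x+e\}$ has $x,x'$ in one half and $y$ in the other. The Schwarz inequality for the form in Lemma~\ref{lem.RP} gives
\[
\big|\langle(X_{x,e}-X_{x',e})\,\phi_y\rangle_0\big|^2\le\mathbb E(X_{x,e}-X_{x',e})^2\;\langle\phi_y\phi_{\rho y}\rangle_0\le C\delta^2.
\]
With (\ref{replace}), this yields $\langle\phi_x\phi_y\rangle_0=\langle\phi_{x'}\phi_y\rangle_0+O(\delta)$, and (\ref{layer}) applies to the pair $x',y$. The theorem follows from (\ref{second}) by taking $\delta$ small. \qed

\section{Long-range order for an even number of flavors}
\label{Even}

We prove Theorem~\ref{thm.even} by combining an infrared bound with a sum rule, as in \cite{FSS,DLS,GK}. For a hermitian flavor matrix $\sigma$, put
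\[
G_\sigma(p):=\sum_xe^{-ip\cdot x}\langle\phi_0(\sigma)\phi_x(\sigma)\rangle_0,\qquad
u(\sigma):=\frac{G_\sigma(0)}{|\Lambda|}=\frac{\langle[O^{(\Lambda)}(\sigma)]^2\rangle_0}{|\Lambda|^2}.
\]
These quantities are real. We expand (\ref{GD}) to second order in $w$. The first order vanishes by translation invariance. Taking $w_x$ proportional to $\cos p\cdot x$ and to $\sin p\cdot x$, and summing over $\mu$, we obtain the infrared bound
\[
G_\sigma(p)\le\frac{C}{N(1-r)^2E_p},\qquad E_p:=\sum_\mu(1-\cos p^{(\mu)}),\quad p\ne0.
\]
In four dimensions, $|\Lambda|^{-1}\sum_{p\ne0}E_p^{-1}$ is bounded uniformly in $L$. Hence
\begin{equation}
\label{sumrule}
u(\sigma)\ge\langle\phi_0(\sigma)^2\rangle_0-\frac{C}{N(1-r)^2}.
\end{equation}

Next we bound the on-site term from below. Write $S\approx S'$ if $\tn{S-S'}\le C\delta\tn T$ in the large-$N$ regime, and put $\tilde B:=B_e+B_{-e}$. By (\ref{replace}), Lemma~\ref{lem.norm}(i) and $\|[X_e,\tilde B]\|\le C/N$,
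\[
T\tilde B^2\approx TX_e\tilde B\approx T\tilde BX_e\approx TX_e^2.
\]
Let $\sigma^1,\dots,\sigma^{N_f^2}$ be hermitian with $\tr\sigma^a\sigma^{a'}=\delta_{aa'}$. By (\ref{symbols}), the observable $\sum_aX_e(\sigma^a)^2$ has the symbol $m_*^2\tr\Sigma^2=N_fm_*^2$ at every $\omega^\Sigma$. So Lemma~\ref{lem.close} gives $T\sum_aX_e(\sigma^a)^2\approx N_fm_*^2\,T$. Together with (\ref{chess2}), (\ref{phiB}) and (\ref{sumrule}), this implies
\begin{equation}
\label{total}
\sum_au(\sigma^a)\ge N_fm_*^2-C\delta-\frac C{N(1-r)^2}.
\end{equation}

It remains to exclude that all the order is in the flavor singlet. As in \cite{Weingarten}, we use the positivity of an even power of the determinant. Put $D(z):=\det(H-z)$, a real polynomial. Differentiating (\ref{det}) twice gives $u(\sigma)=u_1\tr\sigma^2-u_2(\tr\sigma)^2$, where $u_1$ does not depend on $\sigma$, and
\[
u_2=(N|\Lambda|)^{-2}\int d\nu\;D(0)^{N_f-2}D'(0)^2\ge0.
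\]
Therefore $\sum_au(\sigma^a)\le N_f^2u_1=N_f\,u(\tau)$. The theorem follows from (\ref{total}) by taking $\delta$ small and then $K$ large. A large $K$ also ensures that $N\ge N_0$. \qed

\section{The spontaneous condensate}
\label{SSB}

We prove Proposition~\ref{prop.ssb}. For real $h$, put $f(h):=(N|\Lambda|)^{-1}\log Z(h)$. This function is even, and $f'(h)=\langle\phi_x\rangle_h$ is bounded uniformly in $L$ by (\ref{chess2}) and (\ref{phiB}). Expanding (\ref{GD2}) to second order in $k$ gives $f''\ge-C$.

Fix $h_0>0$ and put $a_L:=f'(h_0)+Ch_0$. Then $f'\le a_L$ on $[0,h_0]$. In particular $a_L\ge0$, and $f(h)-f(0)\le a_L|h|$ for $|h|\le h_0$. Consider the entire function
\[
F_L(\zeta):=Z\big(\zeta/(N|\Lambda|)\big)\big/Z(0),\qquad F_L''(0)=|\Lambda|^{-2}\langle[O^{(\Lambda)}]^2\rangle_0.
\]
For $|\re\zeta|\le h_0N|\Lambda|$, the inequality (\ref{GD2}) gives
\[
|F_L(\zeta)|\le\exp\Big[a_L|\re\zeta|+\frac{C|\zeta|^2}{N|\Lambda|}\Big].
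\]
By Montel's theorem, there is a sequence of $L$ along which $a_L\to a:=\liminf_La_L$ and $F_L$ converges locally uniformly to an entire function $F$ with $|F(\zeta)|\le e^{a|\re\zeta|}$.

Bernstein's inequality \cite[Ch.~11]{Boas} states that an entire function of exponential type at most $a$, bounded by $1$ on a line, has its derivative bounded by $a$ on that line. Applying it twice on the imaginary axis gives $|F''(0)|\le a^2$. Letting $h_0\searrow0$ completes the proof. \qed

\appendix

\section{The one-site variational problem}
\label{AppVar}

We prove Proposition~\ref{prop.var}. Here $r=1$, so that $W_e=P_e$. By (\ref{zc}), $c\le1/2$.

\subsection{A scalar inequality}

We claim that
\begin{equation}
\label{scalar}
\frac{c|M|}4y+cz\sqrt{1-y^2}-\frac12\log(1+z^2)\le g_*:=\frac14-\frac12\log(1+z_*^2)
\end{equation}
for $0\le y\le1$ and $0\le z\le2$, with equality only at $z=z_*$, $y=c|M|$.

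The maximum over $y$ is attained only at $y=|M|/\sqrt{M^2+16z^2}$, and it equals
\[
g(z):=c\sqrt{M^2/16+z^2}-\tfrac12\log(1+z^2).
\]
For $|M|\le2$, put $w:=(1+z^2)/(1+z_*^2)\in[3/4,5]$. Since $c^{-2}=4(1+z_*^2)$,
\[
2g(z)+\log(1+z_*^2)=\sqrt{w-3/4}-\log w.
\]
The right-hand side increases for $w<1$, decreases for $1<w<3$, and increases for $w>3$. Its value is $1/2$ at $w=1$ and is less than $0.46$ at $w=5$. This proves the claim for $|M|\le2$. For $|M|\ge2$, the function $g(z)=\frac14\sqrt{1+16z^2/M^2}-\frac12\log(1+z^2)$ is non-increasing in $|M|$, so the claim follows from the case $|M|=2$.

We also need the function
\[
\Psi(s):=\max_{0\le z\le2}\Big[cz\sqrt s-\frac12\log(1+z^2)\Big],\qquad0\le s\le1.
\]
The bracket is increasing in $z$ for $z<c\sqrt s$, so every maximizer satisfies $z\ge c\sqrt s$. As a function of $c\sqrt s$, $\Psi$ is convex, and the maximizer is a subgradient. Hence $\Psi(s)-c^2s/2$ is non-decreasing.

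\subsection{The upper bound}

By the cosine-sine decomposition of a subspace of $\mathbb C^n\oplus\mathbb C^n$, a one-color Slater vector is, up to a phase, a product of factors of the three types
\[
\bar\chi a,\qquad a'^\dagger\chi,\qquad\frac{1+z\,(\bar\chi a)(a'^\dagger\chi)}{\sqrt{1+z^2}}\quad(z\ge0).
\]
The vectors $a$ which occur are orthonormal, and so are the vectors $a'$. The factors of the third type on the leg $e$ multiply to $e^{\bar\chi Z_e\chi}\det(1+Z_e^\dagger Z_e)^{-1/2}$, where $Z_e:=\sum z\,aa'^\dagger$. The integral $t(\omega)$ vanishes unless the eight legs together have the same number $k\le n$ of factors of the first and of the second type.

Assume first that all $z\le2$. Put $A:=M-\sum_eP_{-e}Z_eP_e$. The linear factors remove $k$ rows and $k$ columns from $A$, in suitable orthonormal bases. By Hadamard's inequality for the vectors in these factors,
\[
|t(\omega)|\le|\det A'|\prod_e\det(1+Z_e^\dagger Z_e)^{-1/2},
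\]
where $A'$ is a compression of $A$ between two subspaces of dimension $n-k$. We apply $cs\le e^{cs-1}$ to the singular values $s$ of $A'$. The polar decomposition of $A'$ provides a partial isometry $u$ of rank $n-k$ such that
\begin{equation}
\label{amgm}
|\det A'|\le c^{-(n-k)}\exp\big[c\re\tr(uA)-(n-k)\big].
\end{equation}

Consider $u_e:=P_euP_{-e}$ and $y_e:=P_{-e}uP_{-e}$ as maps on the range of $P_{-e}$, which has dimension $n/2$. Since $\sum_eP_e=4$,
\[
\tr(uA)=\sum_e\Big[\frac M4\tr y_e-\tr(u_eZ_e)\Big].
\]
Moreover $u_e^\dagger u_e+y_e^\dagger y_e=1-\Delta_e$, where $\Delta_e\ge0$ and $\sum_e\tr\Delta_e=4k$. By von Neumann's trace inequality and the monotonicity of $\Psi(s)-c^2s/2$,
\begin{align*}
-c\re\tr(u_eZ_e)-\tfrac12\log\det(1+Z_e^\dagger Z_e)&\le\tr\Psi(u_e^\dagger u_e)\\
&\le\tr\Psi(1-y_e^\dagger y_e)-\tfrac12c^2\tr\Delta_e.
\end{align*}
Finally, $M\re\tr y_e\le|M|\tr|y_e|$. We apply (\ref{scalar}) to each of the $4n$ singular values of the eight matrices $y_e$, and obtain
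\begin{equation}
\label{kbound}
|t(\omega)|\le c^{-(n-k)}\exp\big[4ng_*-(n-k)-2c^2k\big]=t_*\,\xi^k,
\end{equation}
where
\[
\xi:=c\exp(1-2c^2)\le\tfrac12\exp(\tfrac12)<0.83<2/\sqrt5.
\]

Now let some factor have $z>2$. With $\beta:=(\bar\chi a)(a'^\dagger\chi)$, we write it as
\[
\frac{1+z\beta}{\sqrt{1+z^2}}=\frac{\sqrt5}{\sqrt{1+z^2}}\cdot\frac{1+2\beta}{\sqrt5}+\frac{z-2}{\sqrt{1+z^2}}\cdot\beta.
\]
The second term raises $k$ by one. We expand all such factors and apply (\ref{kbound}) to each term. Every such factor then multiplies the bound $t_*\xi^k$ by
\[
\frac{\sqrt5+\xi(z-2)}{\sqrt{1+z^2}}<1,
\]
where we have used $\sqrt{1+z^2}\ge\sqrt5+2(z-2)/\sqrt5$. Hence $|t(\omega)|\le t_*$ for all $\omega$.

\subsection{The maximizers}

For $\omega^\Sigma$, we have $A=M-4iz_*\gamma_5\Sigma$ and $\det A=c^{-n}$. So $t(\omega^\Sigma)=t_*$.

Conversely, let $|t(\omega)|=t_*$. Then $k=0$, all $z\le2$, the matrix $u$ is unitary, and all the inequalities after (\ref{amgm}) are equalities. It follows that $y_e=cM$ for every $e$. Thus $u-cM$ anti-commutes with every $\gamma_\mu$, and $u=cM+\gamma_5\Phi$ with a flavor matrix $\Phi$. Since $M\ne0$, unitarity forces $\Phi^\dagger=-\Phi$ and $\Phi^\dagger\Phi=16c^2z_*^2$. So $\Phi=4icz_*\Sigma$ with $\Sigma=\Sigma^\dagger$ and $\Sigma^2=1$.

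If $z_*=0$, then $u_e=0$, and equality requires $Z_e=0$. If $z_*>0$, then $u_e=4cz_*J_e$, where $J_e:=i\gamma_5P_{-e}\Sigma$ is a partial isometry of rank $n/2$. Equality in (\ref{scalar}) shows that $Z_e$ is $z_*$ times a partial isometry of rank $n/2$. Equality in the trace inequality then gives $Z_e=-z_*J_e^\dagger=iz_*\gamma_5P_e\Sigma$. \qed

\section{The one-link integral}
\label{AppLink}

We prove Lemma~\ref{lem.link}. By the polar decomposition and a translation of $U$ in $\SU(N)$, we may replace $A$ by $e^{i\theta}A$, where now $0\le A\le6$ and $|\theta|\le\pi/N$. Put $f(U):=\tr AU$. For all $k,l\ge0$, the matrix $\int f^k\bar f^{\,l}\,V_\lambda(U)\,dU$ is positive semi-definite. Indeed, its expectation in any vector is the trace of a positive operator against the projection onto the invariants of a tensor product representation.

Expanding the exponential, we see that the trace norm of the unnormalized integral of $V_\lambda$ is largest at $\theta=0$. Setting $\theta=0$ changes the normalization by a factor of at most $e^{6\pi bN}$. Thus
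\[
\|\mathbb E_{e^{i\theta}A}V_\lambda\|\le e^{6\pi bN}x_\lambda,\qquad x_\lambda:=\tr\mathbb E_AV_\lambda,\qquad\mathbb E_AV_\lambda\ge0.
\]

Let $\bar\lambda$ be the mean of the $\lambda_a$. For the metric given by the trace, the Laplacian $\Delta$ of $\SU(N)$ acts on the matrix elements of $V_\lambda$ as $-\mathcal C(\lambda)$, where
\[
\mathcal C(\lambda)=\sum_a(\lambda_a-\bar\lambda)^2+q(\lambda).
\]
Integration by parts gives
\begin{equation}
\label{SD}
\mathcal C(\lambda)\,x_\lambda=\frac{bN}2\,\mathbb E_A\big[\nabla(f+\bar f)\cdot\nabla\tr V_\lambda\big].
\end{equation}

Write $\lambda^{\pm a}$ for $\lambda$ with $\lambda_a$ replaced by $\lambda_a\pm1$. Sums over $a$ are restricted to dominant weights. By Pieri's rule,
\[
f\tr V_\lambda=\sum_a\tr(A_a^+V_{\lambda^{+a}}),\qquad\bar f\tr V_\lambda=\sum_a\tr(A_a^-V_{\lambda^{-a}}),
\]
where $A_a^+$ and $A_a^-$ are compressions of $A\otimes1$ and $\bar A\otimes1$. Hence $0\le\mathbb E_A\tr(A_a^\pm V_{\lambda^{\pm a}})\le6x_{\lambda^{\pm a}}$. The identity $2\nabla f\cdot\nabla g=\Delta(fg)-f\Delta g-g\Delta f$ yields
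\begin{align*}
\nabla f\cdot\nabla\tr V_\lambda&=\sum_a(a-1-\lambda_a+\bar\lambda)\tr(A_a^+V_{\lambda^{+a}}),\\
\nabla\bar f\cdot\nabla\tr V_\lambda&=\sum_a(N-a+\lambda_a-\bar\lambda)\tr(A_a^-V_{\lambda^{-a}}).
\end{align*}

The width $\lambda_1-\lambda_N$ increases only for $a=1$ in the first sum and for $a=N$ in the second. These two coefficients are non-positive, so the two terms can be dropped from an upper bound. At most $2d$ terms remain, and their coefficients are at most $N+d\le2N$. If $q(\lambda)\ge\eta N^2/2$, then (\ref{SD}) implies
\[
x_\lambda\le\frac{24db}\eta\max_{\lambda'}x_{\lambda'},
\]
where $\lambda'$ has width at most $d$ and $q(\lambda')\ge q(\lambda)-N$. Starting from $q(\lambda)>\eta N^2$, we can iterate this inequality $\lceil\eta N/2\rceil$ times. At the end we use $x_{\lambda'}\le\dim V_{\lambda'}\le2^{dN}$. \qed

\end{document}
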